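# A necessary and sufficient condition for full dimension spectrum of continued fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the infinite sets of digits whose continued fraction dimension spectrum is full. The spectrum of $\{e_1<e_2<\cdots\}$ is full if and only if, for every $k$, deleting $e_k$ leaves at least as much dimension as keeping only $e_1,\dots,e_k$. For geometric progressions we also find the exact point at which the spectrum changes from an interval to a Cantor set, and we compute its local dimension everywhere.

## 1. Introduction

For $F\subset\mathbb N$, let $d(F)$ be the Hausdorff dimension of the set of irrationals in $(0,1)$ whose continued fraction digits all lie in $F$. For an infinite set $E=\{e_1<e_2<\cdots\}\subset \mathbb N$, put
$$DS(E)=\{d(F):F\subset E\},\qquad I_k=\{e_1,\dots,e_k\},\qquad T_k=E\setminus I_k .$$
The spectrum $DS(E)$ is *full* if it equals $[0,d(E)]$.

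### Previous results

Kesseböhmer and Zhu [4] proved that $DS(\mathbb N)$ is full. Chousionis, Leykekhman and Urbański [2] proved the same for arithmetic progressions, the primes and the squares. They also showed that the spectrum of $\{2\cdot100^j\}_{j\ge0}$ contains $[0,0.0585]$ and is nowhere dense above $0.129$.

The strongest later results I know are those of Chitanga, Lemmens and Nussbaum [1]:

- The spectrum is full if $e_1\ge2$ and $e_{i+j}\le e_ie_j$ whenever $i+j\ge 3$. This covers $\{q^j\}_{j\ge1}$.
- The spectrum of $\{j^q\}_{j\ge1}$ is full exactly when $q\le5$.
- The spectrum of $\{q^j\}_{j\ge0}$ contains $[0,\frac{\log2}{2\log q}]$. It has a sequence of gaps of the form $(d(E\setminus\{e_k\}),d(I_k))$ and is nowhere dense between them.

These are sufficient conditions, or results about particular families.

### New results

**Theorem 1.** *An infinite set $E\subset\mathbb N$ has full dimension spectrum if and only if*
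$$d(\{e_1,\dots,e_k\})\le d(E\setminus\{e_k\})\qquad\text{for every }k\ge2. \tag{1}$$

Necessity is easy, and it is how gaps are found in [1]. Sufficiency is new: if the spectrum has any gap, then it has one of the form $(d(E\setminus\{e_k\}),d(I_k))$. The statement resembles Kakeya's criterion for the subsums of a series to fill an interval. It rests on the following exchange principle.

**Theorem 2.** *Let $\emptyset\ne B\subset A\subset\{1,\dots,n-1\}$ and $T\subset\{n+1,n+2,\dots\}$. If $d(B\cup T)<d(B\cup\{n\})$, then $d(A\cup T)<d(A\cup\{n\})$.*

For similarities, the analogue follows at once from Moran's equation. For continued fractions, adding a small digit has two competing effects. It raises the dimension, which favours $n$ over $T$. It also changes the distribution of neighbouring digits, which can favour $T$. The dimensions being compared can be arbitrarily close, so no distortion constant can be lost. We show that the first effect always wins.

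**Corollary 3.** *If $E$ has full spectrum, then so does every tail $T_k$.*

The *local dimension* of $DS(E)$ at $s$ is $\lim_{r\to0}\dim_H(DS(E)\cap(s-r,s+r))$.

**Theorem 4.** *Let $E=\{aq^j:j\ge0\}$ with integers $a\ge1$ and $q\ge2$, and let $s_*=\frac{\log2}{2\log q}$. Then $DS(E)$ is full if and only if $a\ge q$. If $a<q$, then*
$$DS(E)=[0,s_*]\cup \mathcal C,$$
*where $\mathcal C$ is a Cantor set of Lebesgue measure zero with $\min \mathcal C=s_*$. The local dimension of $DS(E)$ at each $s\in \mathcal C$ is $s_*/s$.*

For $\{2\cdot100^j\}$ the transition is therefore exactly at $s_*=0.07525\ldots$. Theorem 4 also confirms, for geometric progressions, the trichotomy for dimension spectra conjectured by Das and Simmons [3].

All decimal bounds in the proofs of these theorems are evaluations of explicit elementary expressions.

## 2. Transfer operators and the reduction to Theorem 2

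Put $g=(\sqrt5-1)/2$ and $\phi_b(y)=1/(b+y)$. For a parameter $u\in[0,2]$, let
$$L_bf=\phi_b^{\,u}\cdot (f\circ\phi_b).$$
A *weight* is a nonzero, finitely supported $w:\mathbb N\to[0,1]$ with $w_1\in\{0,1\}$. Write $|w|=\sum w_b$ and $L=L_w=\sum w_bL_b$. We identify finite sets with their indicator functions, and write $[n]$ for the indicator of $\{n\}$.

We use the following standard facts (see [5, 6]).

- On Lipschitz functions on $[0,1]$, the operator $L_w$ has a simple isolated leading eigenvalue $\lambda=\lambda_w(u)>0$. There is a unique probability measure $\nu$ with $\nu(Lf)=\lambda\nu(f)$. By perturbation theory, $\lambda$ and $\nu$ depend smoothly on $u$ and the $w_b$, with $\nu$ viewed as a functional on Lipschitz functions.
- With $\langle b_1,\dots,b_j\rangle$ denoting the continuant,
$$\lambda_w(u)=\lim_{j\to\infty}\Big(\sum w_{b_1}\cdots w_{b_j}\langle b_1,\dots,b_j\rangle^{-u}\Big)^{1/j}.$$
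Hence $\log\lambda_w$ is convex, $\lambda_w(0)=|w|$, and $\lambda_w(u+v)\le g^v\lambda_w(u)$ for $v\ge0$.
- If $|w|\ge1$, there is a unique $u(w)\in[0,2]$ with $\lambda_w(u(w))=1$. For finite $F$ we have $u(F)=2d(F)$.
- For any $F$, the number $d(F)$ is the supremum of $d$ over the finite subsets of $F$.

Continuants increase with each digit, so replacing a digit of $F$ by a larger one cannot increase $d(F)$.

### Duality

We use the classical kernel $(1+xy)^{-u}$. Applying $L_b$ to it in either variable gives $(b+x+y)^{-u}$. Therefore
$$h(x)=\int(1+xy)^{-u}d\nu(y)\quad\text{satisfies}\quad L_bh(x)=\int(b+x+y)^{-u}d\nu(y),\quad Lh=\lambda h .$$
The function $h$ is nonincreasing and $h(0)=1$. With $m=\int y\,d\nu$, Jensen's inequality gives
$$h(x)\ge(1+mx)^{-u}\ge(1+x)^{-u}. \tag{2}$$

Take two weights $w^1,w^2$ at the same $u$, with eigenvalues $\lambda_i$ and eigenmeasures $\nu_i$. Set
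$$\Pi(t)=\iint(t+x+y)^{-u}d\nu_1(x)\,d\nu_2(y),\qquad Q=\iint(1+xy)^{-u}d\nu_1\,d\nu_2\in[\tfrac14,1].$$
Then $\lambda_iQ=\sum_bw^i_b\Pi(b)$ for $i=1,2$, so
$$(\lambda_2-\lambda_1)\,Q=\sum_b(w^2_b-w^1_b)\,\Pi(b). \tag{3}$$
In particular, $\lambda_w(u)$ is strictly increasing in $w$. We also have
$$(t+2)^{-u}\le\Pi(t)\le t^{-u},\qquad \Pi(t)/\Pi(n)\ge(n/t)^u\quad(t\ge n). \tag{4}$$
Consequently, if $d(F)<s\le1$, $F'\subset F$ is finite and nonempty, and $G$ is finite, then
$$\lambda_{F'\cup G}(2s)\le g^{2s-2d(F)}+4\sum_{b\in G}b^{-2s}. \tag{5}$$

### The greedy algorithm

The construction in the next lemma is due to Kesseböhmer and Zhu [4].

**Lemma 5.** *Let $s\in(0,d(E))\setminus DS(E)$. There are $k\ge2$ and a nonempty $B\subset I_{k-1}$ such that $d(B\cup T_k)<s<d(B\cup\{e_k\})$ and*
$$\sum_{j>k}(e_k/e_j)^{2s}\le1-\tfrac14\big(\lambda_{B\cup\{e_k\}}(2s)-1\big)<1. \tag{6}$$

*Proof.* Go through $e_1,e_2,\dots$ in order. Accept a digit if adding it to the digits already accepted keeps the dimension at most $s$. The accepted set $F$ contains $e_1$ and has $d(F)\le s$, so $d(F)<s$.

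By (5), all large digits are accepted. Since $F\ne E$, there is a last rejected digit $e_k$. Taking $B=F\cap I_{k-1}$ gives the first assertion.

For finite $T\subset T_k$, apply (3) at $u=2s$ to $B\cup\{e_k\}$ and $B\cup T$. This gives
$$\Pi(e_k)-\sum_{t\in T}\Pi(t)\ge\tfrac14(\lambda_{B\cup\{e_k\}}(2s)-1).$$
Divide by $\Pi(e_k)\le1$ and use (4). ∎

**Proof of Theorem 1, given Theorem 2.** A subset $F\subset E$ either contains $I_k$ or omits some $e_j$ with $j\le k$. In the first case $d(F)\ge d(I_k)$. In the second case
$$d(F)\le d(E\setminus\{e_j\})\le d(E\setminus\{e_k\}).$$
So a failure of (1) produces a gap.

Conversely, if the spectrum is not full, Lemma 5 gives $d(B\cup T_k)<d(B\cup\{e_k\})$. Theorem 2 with $A=I_{k-1}$ shows that (1) fails. ∎

**Proof of Corollary 3.** Suppose the spectrum of a tail is not full. Lemma 5, applied to that tail, again gives $d(B\cup T_j)<d(B\cup\{e_j\})$ for some $j$ and some nonempty $B\subset I_{j-1}$. By Theorem 2, condition (1) fails for $E$. ∎

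*Remark.* The theorem of [2] on arithmetic progressions already follows from (6), because in that case $e_k/e_j\ge(k-1)/(j-1)$. For $k\ge3$ the sum in (6) is at least $\sum_{i\ge3}4/i^2>1$. For $k=2$ we have $s<d(\{1,2\})=0.53\ldots$, so the sum is at least $\zeta(3/2)-1>1$.

## 3. Estimates for eigenmeasures

In this section $0<u\le2$, $\ell(y)=y-\frac12$, and $M=\mathrm{Id}+w_1L_1$. Note that if $w_1=0$, then $\nu$ is carried by $[0,\frac12]$.

**Lemma 6.** *(a) If $\lambda\ge1$, then $m\le g$.*

*(b) If $\lambda=1$ and $w_1=1$, then $m\ge0.45$. Moreover, $M|\ell|\le h$ and $M\ell\ge-h/10$ on $[0,1]$, and $M\ell\le h/6$ on $[0,\frac12]$.*

*Proof.* (a) We may assume $w_1=1$. Only $\phi_1$ takes values in $[g,1]$. It fixes $g$ and maps $[0,g)$ onto $(g,1]$. Thus $\lambda\nu\{g\}=g^u\nu\{g\}$, so $\nu\{g\}=0$, and
$$\nu(f)=\int_{[0,g)}(f+\lambda^{-1}L_1f)\,d\nu. \tag{7}$$
For $f=y-g$ the integrand is nonpositive, because $0\le\phi_1(y)-g\le g-y$ on $[0,g)$.

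(b) We have
$$(1+y)^uM\ell(y)=(1+y)^u(y-\tfrac12)+\frac1{1+y}-\frac12 .$$
This is nonnegative on $[\frac12,1]$. On $[0,\frac12]$ it is at most its value at $u=0$, which is $y^2/(1+y)\le\frac16$. On the same interval it is at least its value at $u=2$. Since $(1+y)^{-1}\ge1-y+y^2-y^3$, that value is at least $\frac52y^2-y\ge-\frac1{10}$.

With (2), this gives the two bounds on $M\ell$. It also gives $M\ell\ge-\frac1{20}M1$, so $\nu(\ell)\ge-\frac1{20}$ by (7).

Since $0\le w_b\le1$,
$$h(0)-h(1)=\sum_bw_b\big(L_bh(0)-L_{b+1}h(0)\big)\le L_1h(0)=h(1).$$
Hence $h\ge\frac12$. On $[\frac12,1]$ we get $M|\ell|\le y^2/(1+y)\le\frac12\le h$. On $[0,\frac12]$ we get $M|\ell|\le(1+y)^{-1}-y\le(1+y)^{-2}\le h$. ∎

The next lemma will be applied to the derivative of $\nu$ as a digit $a\ge2$ is switched on. Let $X=[0,1]$ if $w_1=1$, and $X=[0,\frac12]$ if $w_1=0$.

**Lemma 7.** *Suppose $\lambda=1$. Let $D$ be a bounded linear functional on the Lipschitz functions on $X$ such that $D(1)=0$ and, for all such functions $v$,*
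$$D(v-Lv)=\sigma(v)-\kappa(v).$$
*Here $\sigma$ and $\kappa$ are finite positive measures on $[0,\frac12]$ and $X$ respectively, and $\varepsilon:=\sigma(h)>0$. For $0<x\le\frac14$ and $0\le\eta\le m$, put*
$$f(y)=\frac{y-\eta}{(1+xy)^{u+1}\,h(x)} .$$
*Then $D(f)\le1.44\,\varepsilon$ if $w_1=1$, and $D(f)\le1.1\,\varepsilon$ if $w_1=0$.*

*Proof.* Scale so that $\varepsilon=1$. Taking $v=h$ shows that $\kappa(h)=1$. Let
$$N=\sup\{D(v):\operatorname{Lip}v\le1\}<\infty.$$

**Step 1: removing the digit 1.** Put $\widehat L=\mathrm{Id}-(\mathrm{Id}-L)M$. The identity $\phi_1\circ\phi_b=1-\phi_{b+1}$ gives
$$\widehat Lv=\sum_{b\ge2}\phi_b^{\,u}\,\big[w_b\,v(\phi_b)+w_1w_{b-1}\,v(1-\phi_b)\big].$$
Since $\nu(\widehat L1)=1$, Jensen's inequality gives $\sum_{b\ge2}(w_b+w_1w_{b-1})(b+m)^{-u}\le1$. Hence
$$S:=\sup\widehat L1\le(1+m/2)^u.$$

We have $D(v)=\sigma(Mv)-\kappa(Mv)+D(\widehat Lv)$. So if $Mv\le c_+h$ on $[0,\frac12]$ and $Mv\ge-c_-h$ on $X$, then
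$$D(v)\le c_++c_-+N\operatorname{Lip}(\widehat Lv). \tag{8}$$

Write $p=\phi_b(y)\le\frac12$ and $\delta=\frac12-p$. Apart from its coefficient, each term of $\widehat Lv$ has the form $p^uV(p)$, where $V(p)$ is $v(p)$ or $v(1-p)$. Its $y$-derivative is
$$-p^u\big[upV(p)+p^2V'(p)\big]. \tag{9}$$
If $v(\frac12)=0$ and $\operatorname{Lip}v\le1$, the bracket has modulus at most $2p\delta+p^2\le\frac14$. For such $v$, therefore,
$$\operatorname{Lip}(\widehat Lv)\le S/4. \tag{10}$$

Finally,
$$f'(y)=\frac{1+(u+1)\eta x-uxy}{(1+xy)^{u+2}\,h(x)}$$
is positive, decreasing and convex on $[0,1]$, being a product of two such functions. We always bound $1/h(x)$ using (2).

**Step 2: the case $w_1=0$.** Here $m\le\frac12$, $S\le\frac{25}{16}$, and $h\ge\frac{16}{25}$ on $X$. A 1-Lipschitz function on $X$ has oscillation at most $\frac12$, and we may normalize it to vanish at $\frac12$. So (8) and (10) give $N\le\frac{25}{32}+\frac{25}{64}N$, that is, $N\le\frac{50}{39}$.

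Let $r=1+x/2\in[1,\frac98]$ and $v=f-f(\frac12)$. Directly from the formulas,
$$-v(0)\le\frac{r^2}2,\qquad f'(\tfrac12)\le\frac1r,\qquad f'(0)\le\frac{11}8\cdot\frac{81}{64}<\frac2r .$$
By concavity, $0\le-v(y)\le\frac{r^2}2(1-2y)\le\frac{r^2}2h(y)$ on $X$.

The two terms in the bracket of (9) have opposite signs. The first has modulus at most $2p\delta f'(0)\le\frac1{4r}$. The second is $p^2f'(p)$. It increases with $p$ because $-f''/f'<2$ on $X$, so it too is at most $\frac1{4r}$. Thus (8) gives
$$D(f)\le\frac{r^2}2+\frac{50}{39}\cdot\frac{25}{16}\cdot\frac1{4r}<1.1 .$$
By convexity in $r$, the last inequality need only be checked at $r=1$ and $r=\frac98$.

**Step 3: the case $w_1=1$.** Since $m\le g$, we have $S\le\frac43$ for $u\le1$, and $S\le\frac{12}7$ for $u\le2$. From $M|\ell|\le h$, (8) and (10) we get $N\le2+SN/4$, so
$$N\le 8/(4-S).$$
Put $\alpha=f'(\frac12)$ and $\beta=f'(0)-f'(\frac12)$, and write $f=f(\frac12)+\alpha\ell+\psi$.

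*The linear part.* Let $\chi(\tau)=\tau^{-u}(\frac12-\frac1\tau)$. Then $\widehat L\ell(y)=\sum_{b\ge2}(w_{b-1}-w_b)\chi(b+y)$. Summation by parts gives
$$(\widehat L\ell)'(y)=\sum_{b\ge2}(1-w_b)\big(\chi'(b+y)-\chi'(b+1+y)\big).$$
Let $\tau_*=2(u+2)/u$. On $[2,\tau_*]$ the function $\chi'$ decreases from $2^{-u-2}$ to $-\tau_*^{-u-2}$. Afterwards it increases to $0$. Since $(u/(u+2))^{u+2}$ increases with $u$ and equals $\frac1{16}$ at $u=2$,
$$\operatorname{Lip}(\widehat L\ell)\le2^{-u-2}+\tau_*^{-u-2}\le\tfrac{17}{64}\,2^{-u}.$$
By Lemma 6(b) and (8),
$$D(\ell)\le\tfrac16+\tfrac1{10}+\tfrac{17}{64}\,2^{-u}N.$$

*The remainder.* Since $f'$ is convex and decreasing, $|\psi'|\le2\beta|\ell|$ and $-\beta\ell^2\le\psi\le0$. As $\ell^2\le|\ell|/2$, Lemma 6(b) gives $-\frac\beta2h\le M\psi\le0$.

For $v=\psi$ we have $V\le0\le V'$ in (9). So the bracket has modulus at most $2\beta\max(p\delta^2,p^2\delta)\le\beta/27$. Therefore
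$$D(\psi)\le\beta\left(\tfrac12+\tfrac{SN}{27}\right).$$

*The coefficients.* First,
$$\alpha\le\frac{(1+gx)^u\,\big(1+(g+u(g-\frac12))x\big)}{(1+x/2)^{u+2}},$$
and the right side increases with $u$. Apply the AM–GM inequality to the numerator, with one extra factor $1$. At $u=1$ this gives $\alpha\le1$. At $u=2$ it gives
$$\alpha\le\left(\frac{1+(5g-1)x/4}{1+x/2}\right)^4\le1.021 .$$
Next, with $\rho=(1+x/2)^{-u-2}$,
$$\beta\le(1+gx)^u\Big[\big(1+(u+1)gx\big)(1-\rho)+\frac{ux}2\rho\Big].$$
The right side increases with $u$ and $x$. At $x=\frac14$ it equals $0.551\ldots$ for $u=1$ and $0.940\ldots$ for $u=2$.

Since $D(f)=\alpha D(\ell)+D(\psi)$, we obtain the following upper bounds.

| range | $N$ | $D(\ell)$ | $D(\psi)/\beta$ | $\alpha$ | $\beta$ | $D(f)$ |
|---|---|---|---|---|---|---|
| $0<u\le1$ | $3$ | $1.064$ | $0.649$ | $1$ | $0.56$ | $1.428$ |
| $1\le u\le2$ | $7/2$ | $0.732$ | $0.723$ | $1.021$ | $0.95$ | $1.435$ |

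In both ranges $D(f)<1.44$. ∎

## 4. Proof of Theorem 2

By induction we may assume $A=B\cup\{a\}$ with $a\notin B$. Then $n\ge3$. For $c<1$ close to $1$ we have $2d(B\cup T)<u(B+c[n])$.

We prove the following for all $c<1$ sufficiently close to $1$ and all finite $T'\subset\{n+1,n+2,\dots\}$:
$$\lambda_{B\cup T'}\big(u(B+c[n])\big)<1\quad\Longrightarrow\quad\lambda_{A\cup T'}\big(u(A+c[n])\big)<1. \tag{11}$$
This suffices. Applying (11) to all finite $T'\subset T$ gives
$$2d(A\cup T)\le u(A+c[n])<2d(A\cup\{n\}).$$

Given $\nu_1,\nu_2$ and $u$, let $\mathbb E_t$ denote expectation for the probability measure $\Pi(t)^{-1}(t+x+y)^{-u}d\nu_1(x)\,d\nu_2(y)$. We shall use Chebyshev's inequality: two increasing functions of one variable have nonnegative covariance. In particular, reweighting a distribution by a decreasing density does not increase its mean.

### Case I: $a=1$ or $n=3$

We first show that
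$$\frac{u(A\cup\{n\})}{u(B\cup\{n\})}>1+\frac{2g}n. \tag{12}$$

Suppose $a=1$. Let $\nu$ and $h$ belong to $A\cup\{n\}$ at $u=u(A\cup\{n\})$. For $x\le\frac12$, the function $y\mapsto(1+x+y)/(1+xy)$ is increasing and concave, and it equals $1/g$ at $y=g$. By Lemma 6(a), the probability measure $(1+xy)^{-u}d\nu(y)/h(x)$ has mean at most $g$. Jensen's inequality therefore gives $L_1h(x)\ge g^uh(x)\ge g^2h(x)$.

So $L_{B\cup\{n\}}h\le(1-g^2)h=gh$ on $[0,\frac12]$. This interval carries the eigenmeasure of $B\cup\{n\}$, so $\lambda_{B\cup\{n\}}(u)\le g$. The function $\log\lambda_{B\cup\{n\}}$ is convex and is at most $\log n$ at $0$. Hence the ratio in (12) is at least $1+\log(1/g)/\log n$. This proves (12), since
$$n/\log n>2.7>2g/\log(1/g).$$

The only remaining possibility is $n=3$, $B=\{1\}$, $a=2$. As in [1], use the test function $v(x)=(1+gx)^{-u}$, for which
$$\frac{L_bv}{v}=\left(\frac{1+gx}{b+g+x}\right)^u.$$
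The interval $[\frac14,\frac45]$ is invariant under $\phi_1,\phi_2,\phi_3$. On it, the fraction in parentheses equals $g$ for $b=1$, exceeds $0.402$ for $b=2$, and lies in $[0.298,0.339]$ for $b=3$. Now
$$g^{0.95}+0.339^{0.95}<1<g^{1.35}+0.402^{1.35}+0.298^{1.35}.$$
So the ratio in (12) exceeds $1.35/0.95>1+2g/3$.

Now put $u=u(B+c[n])$ and $u'=u(A+c[n])$. By (12) and continuity, $u'\ge(1+2g/n)u$ for $c$ near $1$. The hypothesis of (11), with (3) and (4), gives
$$\sum_{t\in T'}(n/t)^u<c .$$
Suppose $\lambda_{A\cup T'}(u')\ge1$, and form $\Pi$ for the weights $A+c[n]$ and $A\cup T'$ at $u'$. Lemma 6(a) gives $\mathbb E_t(x+y)\le2g$. So for real $t\ge n$,
$$-\frac{d}{dt}\log\Pi(t)=\mathbb E_t\frac{u'}{t+x+y}\ge\frac{u'}{t+2g}\ge\frac ut .$$
Thus $\Pi(t)/\Pi(n)\le(n/t)^u$, and so $\sum_{t\in T'}\Pi(t)<c\,\Pi(n)$. By (3), $\lambda_{A\cup T'}(u')<1$, a contradiction.

### Case II: $a\ge2$ and $n\ge4$

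For $0\le\theta\le1$, put
$$w^1=B+\theta[a]+c[n],\qquad w^2=B+\theta[a]+T',\qquad u=u(w^1)>0.$$
Let $\lambda_i,\nu_i,h_i,m_i$ belong to $w^i$ at this $u$. Then $\lambda_1\equiv1$, and $\lambda_2<1$ at $\theta=0$.

Suppose (11) fails, and consider the first $\theta$ at which $\lambda_2=1$. With dots denoting $\theta$-derivatives, we have $\dot\lambda_2\ge0$ there. We work at this $\theta$ and show that $\dot\lambda_2<0$.

**Step 1: first derivatives.** Put
$$\varepsilon_i=\nu_i(L_ah_i)=\iint(a+x+y)^{-u}d\nu_i\,d\nu_i,\qquad\omega=\frac{\varepsilon_1}{\nu_1(h_1)} .$$
At fixed $u$, the $\theta$-derivative of $\lambda_{w^1}(u)$ is $\omega$, by (3). By convexity, and since $|w^1|\le n$, we have $0<-\partial_u\log\lambda_{w^1}\le(\log n)/u$. Hence
$$\dot u>0\qquad\text{and}\qquad u\,\omega\le\dot u\log n. \tag{13}$$

Differentiating $\nu_i(L_{w^i}v)=\lambda_i\nu_i(v)$ gives
$$\dot\nu_i(v-L_{w^i}v)=\nu_i(L_av)-\int v(y)\Big(\dot u\log\frac1y+\dot\lambda_i\Big)d\nu_i(y).$$
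The measure $\nu_i$ is supported away from $0$. The first term on the right integrates $v$ against a positive measure on $[0,\frac12]$. The measure in the second term is positive because $\dot\lambda_i\ge0$. Also $\dot\nu_i(1)=0$, and if $1\notin B$ then $\dot\nu_i(v)$ depends only on $v|_{[0,1/2]}$. So Lemma 7 applies to $D=\dot\nu_i$ with $\varepsilon=\varepsilon_i$.

**Step 2: comparing $\varepsilon_i$ with $\omega$.** Suppose $1\notin B$. On $[0,\frac12]^2$ we have $a+x+y\le(a+\frac12)(1+xy)$, as one checks at the corners. So $\omega\ge(a+\frac12)^{-u}$. Therefore
$$\varepsilon_1\le\omega,\qquad\varepsilon_2\le a^{-u}\le\tfrac{25}{16}\,\omega.$$

Suppose $1\in B$, so that $m_1,m_2\ge0.45$. Since $(1+z)^{-2}\le1-\frac34z$ on $[0,1]$, Jensen's inequality gives
$$\varepsilon_1/\omega=\nu_1(h_1)\le(1-\tfrac34m_1^2)^{u/2}\le0.85^{u/2}.$$
It also gives $\varepsilon_1\ge(a+2m_1)^{-u}$. Hence
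$$\omega^{-1/u}\le(a+2m_1)(1-\tfrac38m_1^2)\le a+\tfrac79,$$
because the maximum of $(2+2z)(1-\frac38z^2)$ on $[0,1]$ is $\frac{25}9$.

The function $(2+x+y)^{-2}$ is convex and decreasing in each variable. So its integral can only increase if $\nu_2$ is replaced by masses $0.55$ at $0$ and $0.45$ at $1$:
$$\iint(2+x+y)^{-2}d\nu_2\,d\nu_2\le\frac{0.3025}4+\frac{0.495}9+\frac{0.2025}{16}<2.6^{-2}.$$
Power means of negative order are superadditive and increase with the order. Thus $\varepsilon_2^{-1/u}\ge(a-2)+2.6$, and
$$\varepsilon_2/\omega\le\Big(\frac{a+7/9}{a+3/5}\Big)^u\le1.15^{u/2}.$$
By concavity of $z\mapsto z^{u/2}$, we get $\varepsilon_1+\varepsilon_2\le2\omega$.

In both cases Lemma 7 gives $\dot\nu_i(f)\le C_i\,\omega$ for all the functions $f$ of that lemma, where
$$0<C_i<2,\qquad C_1+C_2\le2.88<4/\log4.$$
Put $\gamma_i=C_i(\log n)/n$. Since $n\ge4$,
$$\gamma_1+\gamma_2<1,\qquad\gamma_i<\tfrac45. \tag{14}$$

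**Step 3: larger digits lose relative weight.** For $\tau\ge n$, define
$$R_i(\tau)=\frac{\dot\nu_i\big((\tau+\cdot)^{-u}\big)}{\nu_i\big((\tau+\cdot)^{-u}\big)},\qquad\frac1{\tau+\eta_i(\tau)}=\frac{\nu_i\big((\tau+\cdot)^{-u-1}\big)}{\nu_i\big((\tau+\cdot)^{-u}\big)} .$$
The number $\eta_i(\tau)$ is the mean of $\nu_i$ reweighted by $(\tau+y)^{-u-1}$, so $0\le\eta_i(\tau)\le m_i$. Let $f$ be the function of Lemma 7 with $x=1/\tau$ and $\eta=\eta_i(\tau)$. Differentiating in $\tau$ and using (13),
$$R_i'(\tau)=\frac{u\,\dot\nu_i(f)}{\tau\,(\tau+\eta_i(\tau))}\le\frac{\gamma_i\,\dot u}{\tau+\eta_i(\tau)} . \tag{15}$$

For real $t\ge n$, the product rule gives
$$-\frac{\dot\Pi(t)}{\Pi(t)}=\mathbb E_t\Phi_t,\qquad\Phi_t(x,y)=\dot u\log(t+x+y)-R_1(t+y)-R_2(t+x).$$
Differentiating in $t$,
$$\frac d{dt}\mathbb E_t\Phi_t=\mathbb E_t[\partial_t\Phi_t]+\operatorname{Cov}_t\Big(\Phi_t,\ \frac{-u}{t+x+y}\Big). \tag{16}$$

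The conditional expectation of $1/(t+x+y)$ given $x$ is $1/(t+x+\eta_2(t+x))$, and symmetrically given $y$. So (14) and (15) give
$$\mathbb E_t[\partial_t\Phi_t]\ge(1-\gamma_1-\gamma_2)\,\dot u\;\mathbb E_t\frac1{t+x+y}>0 .$$

The covariance in (16) is nonnegative, by the usual FKG argument. With $\tau=t+x\ge4$ we have
$$\partial_x\Phi_t\ge\dot u\Big(\frac1{\tau+1}-\frac{4}{5\tau}\Big)\ge0,$$
and likewise $\partial_y\Phi_t\ge0$. So both functions in the covariance increase in both variables. For $x'>x$, the ratio $(t+x'+y)^{-u}/(t+x+y)^{-u}$ increases in $y$. Hence the conditional law of $y$ increases stochastically with $x$, and the conditional expectations of both functions increase with $x$. Chebyshev's inequality, applied first in $y$ given $x$ and then in $x$, shows that the covariance is nonnegative.

Therefore $\dot\Pi(t)/\Pi(t)<\dot\Pi(n)/\Pi(n)$ for every $t>n$.

**Step 4: conclusion.** By (3), for every $\theta$,
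$$(\lambda_2-1)Q=\sum_{t\in T'}\Pi(t)-c\,\Pi(n).$$
At our $\theta$ both sides vanish, so in particular $T'\neq\emptyset$. Differentiating,
$$\dot\lambda_2\,Q=\sum_{t\in T'}\dot\Pi(t)-c\,\dot\Pi(n)<\frac{\dot\Pi(n)}{\Pi(n)}\Big(\sum_{t\in T'}\Pi(t)-c\,\Pi(n)\Big)=0 .$$
This contradicts $\dot\lambda_2\ge0$. Theorem 2 is proved, and with it Theorem 1 and Corollary 3. ∎

## 5. Proof of Theorem 4

Here $e_j=aq^{j-1}$ and $q^{2s_*}=2$.

**The interval.** The sum in (6) equals $1/(q^{2s}-1)$, which is at least $1$ for $0<s\le s_*$. So Lemma 5 gives
$$[0,\min(s_*,d(E))]\subset DS(E).$$
For finite $F$ we have $\sum_{b\in F}(b+1)^{-u}\le\lambda_F(u)\le\sum_{b\in F}b^{-u}$. Take $u=2s_*$.

- If $a\ge q$, then $\sum_j e_j^{-u}=(q/a)^u\le1$. So $d(E)\le s_*$ and the spectrum is full.
- If $a<q$, then $e_j+1\le q^j$, strictly for $j\ge2$. So $\sum_j(e_j+1)^{-u}>1$ and $d(E)>s_*$.

Assume from now on that $a<q$. The series $\sum e_j^{-2s}$ converges for every $s>0$. So (5), together with $d(F\cap I_k)\to d(F)$, shows that $d$ is continuous on $\{0,1\}^E$. In particular, $DS(E)$ is compact.

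**Separation.** Fix $s_*<s_1<s_2$. We claim there are constants $k_0$ and $C$ with the following property. Suppose $F,F'\subset E$ have dimensions in $(s_1,s_2)$ and first differ at $e_k\in F\setminus F'$, where $k\ge k_0$. Then
$$C^{-1}q^{-2s_2k}\le d(F)-d(F')\le Cq^{-2s_1k}. \tag{17}$$
Estimates of this kind for one added digit appear in [3].

By continuity we may take $F$ and $F'$ finite. Apply (3) to them at $u=2d(F')$. By (4),
$$\sum_{j>k}\frac{\Pi(e_j)}{\Pi(e_k)}\le\frac{(1+2/e_k)^2}{q^{2s_1}-1}.$$
For large $k$, the right side is at most a constant less than $1$. So $\log\lambda_F(u)$ is positive and comparable to $e_k^{-u}$.

On $[u,2d(F)]$, the slope of $-\log\lambda_F$ is at least $\log(1/g)$. By convexity and the bound $\lambda_F(2s_*)\le2$, it is at most $\log2/(2s_1-2s_*)$. This proves (17).

**Local dimension.** By the upper bound in (17), for large $k$ the set $DS(E)\cap(s_1,s_2)$ is covered by $2^k$ sets of diameter at most $Cq^{-2s_1k}$. Its Hausdorff dimension is therefore at most $s_*/s_1<1$.

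Suppose this set contains a point $d(F)$. For large $k$, all subsets of $E$ that agree with $F$ on $I_k$ have dimension in $(s_1,s_2)$. Choose their remaining digits by fair coin tosses and push this measure forward by $d$. By the lower bound in (17), an interval shorter than $C^{-1}q^{-2s_2j}$ receives mass at most $2^{k-j}$. The mass distribution principle gives dimension at least $s_*/s_2$.

Letting $s_1,s_2\to s$ shows that the local dimension at each $s\in DS(E)$ with $s>s_*$ is $s_*/s$. At $s_*$ it is $1$, since $[0,s_*]\subset DS(E)$.

**The Cantor set.** It follows that $\mathcal C=DS(E)\cap[s_*,d(E)]$ is compact, has Lebesgue measure zero, and has no isolated point except possibly $s_*$.

Suppose some interval $(s_*,s_*+r)$ missed $DS(E)$. The algorithm in Lemma 5 would then make the same choices for every $s$ in this interval, and so return the same $B$ and $k$. Letting $s\downarrow s_*$ in (6) gives
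$$1\le1-\tfrac14\big(\lambda_{B\cup\{e_k\}}(2s_*)-1\big)<1,$$
which is impossible. Hence $\mathcal C$ is a Cantor set. ∎
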